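\documentclass[a4paper,leqno]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\makeatletter\let\c@equation\c@thm\makeatother
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\hL}{\widehat\Lambda}
\newcommand{\hH}{\widehat H}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\soc}{soc}

\title[Hochschild cohomology through coverings]{Hochschild cohomology of self-injective special biserial algebras through coverings}
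\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute the Hochschild cohomology groups of all representation-infinite self-injective special biserial algebras, in every degree and every characteristic. This includes Brauer graph algebras and admissible fractional Brauer graph algebras with arbitrary multiplicities. We lift the Hochschild complex to the universal covering and show that each of its twisted summands has homology in at most one degree. The answer is then read off from a Seifert fibered three-manifold, its exceptional fibers and its boundary tori. As an application, we determine exactly which of these algebras have finite-dimensional total Hochschild cohomology, and so give a negative answer to Happel's question.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Self-injective special biserial algebras are among the basic tame algebras. Over an algebraically closed field, the symmetric ones are the Brauer graph algebras, which include the blocks with cyclic or dihedral defect groups. Li and Liu extended their combinatorial description to fractional Brauer graphs \cite{LL24}. Recently, Xing \cite{Xin26a} constructed geometric models for admissible fractional Brauer graph algebras by lifting the $A_\infty$-categories of Opper and Zvonareva \cite{OZ22} through a cyclic covering. He also obtained a list of combinatorial derived invariants.

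It is natural to ask how such a model encodes Hochschild cohomology, the derived invariant that controls deformations. For gentle algebras there is a complete answer \cite{CSSS23}. In the self-injective case, the representation-finite algebras were treated by Erdmann, Holm and Snashall \cite{EH99,EHS02}. Beyond finite type, computations in all degrees have been made one family at a time. Examples are dihedral group algebras \cite{SW99}, tame blocks \cite{Hol04}, algebras of dihedral type \cite{Gen05}, the families of \cite{ST10,ES10}, and quantum exterior algebras and their relatives \cite{BGMS05,PS12}. For general Brauer graphs, the results known to us concern degree zero \cite{AZ22}, degree one \cite{CSS20,LX23}, and degree two in the bipartite case \cite{LWX26}.

We give one formula for the whole class. Every connected representation-infinite self-injective special biserial algebra has the form $\Lambda=\Lambda(\Gamma,d,\lambda)$; see Proposition~\ref{prop:all}. Here $\Gamma$ is a ribbon graph with half-edge set $H$, edge involution $\iota$ and successor permutation $\rho$. The function $d$ gives the lengths of the maximal paths, and $\lambda:H\to\Bbbk^\times$ gives the scalars in the socle relations. Let $\nu=\rho^d$ be the Nakayama permutation of $H$, let $r$ be its order, and put $\varphi=\iota\rho$. We use the following data.
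\begin{itemize}
\item The \emph{multiplicity} of a vertex $v$ is $m_v=r\,d(v)/\val(v)$.
\item An edge is \emph{folded} if a power of $\nu$ exchanges its half-edges. Let $f$ be the number of $\nu$-orbits of folded edges, and let $e_\nu$ be the number of edges fixed by $\nu$.
\item The \emph{reduced graph} $\Delta$ is $\Gamma/\langle\nu\rangle$, where an orbit of folded edges becomes an edge leading to a new leaf $u$ with $m_u=2$. Put $\beta=|E(\Delta)|-|V(\Delta)|$, and let $c$ be the number of vertices $u$ of $\Delta$ with $m_u=0$ in $\Bbbk$.
\item The scalars $q_h=\prod_{l=0}^{r-1}\lambda_{\iota\nu^lh}/\lambda_{\nu^lh}$ define a class $q\in H^1(\Delta,\Bbbk^\times)$. Put $\delta_k=1$ if $q^k$ is trivial, and $\delta_k=0$ otherwise.
\item A \emph{face} is an orbit $F\subseteq H$ of $\langle\varphi,\nu\rangle$. Put $q_F=\prod_{h\in F}\lambda_{\iota h}/\lambda_h$. The lattice $L_F=\{(n,i)\in\ZZ^2:\varphi^n\nu^i|_F=\mathrm{id}\}$ has index $|F|$ and carries the pairing
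\begin{equation}\label{eq:pairing}
\bigl\langle(n,i),(n',i')\bigr\rangle=(-1)^{nn'}q_F^{(in'-ni')/|F|}\in\Bbbk^\times .
\end{equation}
Let $R_F$ be the subgroup of elements that pair trivially with all of $L_F$.
\end{itemize}

\begin{thm}\textnormal{(see Section~\ref{sec:main})}\label{thm:main}
If $\Lambda=\Lambda(\Gamma,d,\lambda)$ is representation-infinite, then
\[
\sum_{n\ge0}\dim\HH^n(\Lambda)\,t^n=e_\nu+(1+t)\Bigl(P_0+P_V+P_E+\sum_FP_F\Bigr),
\]
where $F$ runs over the faces and
\begin{align*}
P_0&=\sum_{k\ge0}\bigl(\delta_k+(\beta+\max(c,\delta_k))\,t\bigr)\,t^{2rk},\\
P_V&=\sum_{v\in V(\Gamma)}\sum_{i\ge0}\#\{a:0<a<m_v,\ a\equiv im_v \bmod r\}\;t^{2i},\\
P_E&=\frac{f\,t^{r+1}}{1-t^{2r}}\ \text{ if }\chr\Bbbk=2,\qquad P_E=0\ \text{ otherwise},\\
P_F&=(1+t)\sum_{\substack{(n,i)\in R_F\\ n\ge1,\ i\ge0}}t^{n+2i}\ +\sum_{\substack{n\ge1,\ (n,-1)\in L_F\\ q_F=(-1)^{n|F|}}}t^{n-1}.
\end{align*}
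\end{thm}

The formula has a geometric explanation. The group $G$ of the universal covering of $\Lambda$ is the fundamental group of a Seifert fibered three-manifold with one boundary torus for each face. Hochschild cohomology splits over the conjugacy classes of $G$. The powers of the regular fiber contribute the twisted cohomology of the whole manifold, which gives $P_0$. The exceptional fibers give $P_V$ and $P_E$, and the classes on the boundary tori give $P_F$. No other class contributes, apart from the central socle elements counted by $e_\nu$.

For Brauer graph algebras, the series takes a short closed form.

\begin{cor}\textnormal{(see Subsection~\ref{sec:bga})}\label{cor:bga}
Let $B$ be a representation-infinite Brauer graph algebra whose graph has vertex set $V$, edge set $E$, multiplicities $m_v$ and face perimeters $\ell(F)$. Suppose that the graph is bipartite or that $\chr\Bbbk=2$. Then
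\[
\sum_{n\ge0}\dim\HH^n(B)\,t^n=|E|+\frac{1+\sum_v(m_v-1)+(|E|-|V|+\max(c,1))\,t}{1-t}+\sum_F\frac{(1+t)\,t^{\ell(F)-1}}{(1-t)(1-t^{\ell(F)})}.
\]
\end{cor}

Corollary~\ref{cor:afbga} covers the remaining Brauer graph algebras and all admissible fractional ones. It shows that the invariants of \cite[Proposition 1.3]{Xin26a} determine the dimensions of all Hochschild cohomology groups, in every genus.

Happel asked whether finite-dimensional total Hochschild cohomology forces finite global dimension \cite{Hap89}. The first counterexample was a self-injective special biserial algebra \cite{BGMS05}, and further ones were given in \cite{PS12}. We find all representation-infinite counterexamples in this class.

\begin{cor}\textnormal{(see Subsection~\ref{sec:happel})}\label{cor:happel}
Let $\Lambda=\Lambda(\Gamma,d,\lambda)$ be representation-infinite. Then $\HH^*(\Lambda)$ is finite-dimensional if and only if the following conditions hold.
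\begin{enumerate}[\upshape(1)]
\item The graph $\Delta$ has exactly one cycle, and $q$ has infinite order.
\item One has $m_v=1$ for all $v\in V(\Gamma)$.
\item Either $f=0$ or $\chr\Bbbk\ne2$.
\end{enumerate}
In this case, $\HH^0$, $\HH^1$ and $\HH^2$ have dimensions $1+e_\nu$, $2$ and $1$, and all higher groups vanish.
\end{cor}

Our results concern the cohomology groups; we do not determine the cup product. Several ingredients are standard. The universal covering is that of Li and Liu \cite{LL24}, and the presentation of a Brauer graph algebra as a quotient of an order goes back to Kauer and Roggenkamp; see \cite{Gne19}. We also use decompositions over conjugacy classes \cite{Bur85,CR05}, cyclic words for monomial algebras \cite{Sko99}, and the change of rings of Shamash and Eisenbud \cite{Sha69,Eis80}. The main new step is Theorem~\ref{thm:cover}, which shows that on the universal covering each twisted Hochschild complex has homology in at most one degree.

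\medskip\noindent
\textbf{Organization of the paper.}
Section~\ref{sec:prelim} introduces the algebras. In Section~\ref{sec:lift}, we lift their Hochschild complexes to the universal covering, and in Section~\ref{sec:twisted} we compute the homology of the lifted complexes. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:appl} contains applications and examples.

\medskip\noindent
\textbf{Conventions and notation.}
The field $\Bbbk$ is algebraically closed and $D$ denotes the linear dual. Paths are composed from right to left. We regard a quiver algebra $A$ as a linear category and write $A(x,y)$ for the morphisms from $x$ to $y$. All chains have finite support.

\section{Fractional Brauer graphs and their algebras}\label{sec:prelim}

\subsection{The algebras}

A ribbon graph $\Gamma$ is given by a finite set $H$, a fixed-point-free involution $\iota$ and a permutation $\rho$ of $H$. Its vertices are the $\rho$-orbits, and its edges are the pairs $e(h)=\{h,\iota h\}$. We assume that $\Gamma$ is connected.

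\begin{dfn}\textnormal{(cf.~\cite{LL24,Xin26a})}
A \emph{fractional Brauer graph} is a ribbon graph together with a function $d:H\to\ZZ_{>0}$, constant on vertices, such that $\nu(h)=\rho^{d(h)}h$ commutes with $\iota$. It is \emph{admissible} if it has no folded edge.
\end{dfn}

Since $\nu$ commutes with the transitive group $\langle\rho,\iota\rangle$, all its orbits have the same length $r$. Hence $\val(v)=r\gcd(d(v),\val(v))$, and $m_v=d(v)/\gcd(d(v),\val(v))$ is an integer coprime to $r$.

Let $Q$ be the quiver with vertex set $E(\Gamma)$ and arrows $a_h:e(h)\to e(\rho h)$. The two arrows that can follow $a_h$ are $a_{\rho h}$ and $a_{\varphi h}$. Put
\[
\OO=\Bbbk Q/(a_{\varphi h}a_h:h\in H),\qquad p_{h,l}=a_{\rho^{l-1}h}\cdots a_{\rho h}a_h,\qquad p_h=p_{h,d(h)}.
\]
The trivial paths and the $p_{h,l}$ with $l\ge1$ form a basis of $\OO$. For $\lambda:H\to\Bbbk^\times$ and $x=e(h)$, set
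\[
z_x=\lambda_hp_h+\lambda_{\iota h}p_{\iota h}\in\OO(x,\nu x),\qquad \Lambda(\Gamma,d,\lambda)=\OO/(z_x:x\in E(\Gamma)).
\]
The admissible fractional Brauer graph algebras of \cite{Xin26a} are the case of an admissible graph with $\lambda_{\iota h}=-\lambda_h$. If moreover $r=1$, we obtain the Brauer graph algebras.

Define an automorphism $\sigma$ of $\OO$ by $\sigma(a_h)=\xi_ha_{\nu h}$, where $\xi_h=\lambda_{\rho h}/\lambda_h$. For $a\in\OO(x,y)$, the basis gives
\begin{equation}\label{eq:normal}
z_y\,a=\sigma(a)\,z_x,\qquad \sigma(z_x)=z_{\nu x},\qquad z\,p_{h,l}=\lambda_{\rho^lh}\,p_{h,l+d(h)}\quad(l\ge1).
\end{equation}
We omit the subscript of $z$ when it is clear. Composition with $z$ on either side is injective. A basis of $\Lambda=\Lambda(\Gamma,d,\lambda)$ consists of the trivial paths, the $p_{h,l}$ with $0<l<d(h)$, and one $p_h$ for each edge.

Choose signs with $\varepsilon_{\iota h}=-\varepsilon_h$. Let $\tr(p_h)=\varepsilon_h/\lambda_h$, and let $\tr$ vanish on the other basis paths of $\OO$. Then $\tr$ descends to $\Lambda$. The pairing
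\begin{equation}\label{eq:trace}
\Lambda(y,\nu x)\times\Lambda(x,y)\longrightarrow\Bbbk,\qquad (u,u')\longmapsto\tr(uu'),
\end{equation}
matches complementary paths and is perfect. Thus $\Lambda$ is self-injective, and the $p_h$ span its socle.

\subsection{Self-injective special biserial algebras}

We include a proof of the following essentially well-known fact.

\begin{prop}\label{prop:all}
Every connected representation-infinite self-injective special biserial algebra $A=\Bbbk Q'/I$ is isomorphic to some $\Lambda(\Gamma,d,\lambda)$.
\end{prop}

\begin{proof}
The left and right socles of $A$ coincide. Suppose that an arrow $\alpha$ starting at $x$ has no nonzero continuation. Then $\alpha$ spans the socle of the projective at $x$, so it is the only arrow starting at $x$. Every arrow ending at $x$ then has no nonzero continuation either. Since $Q'$ is strongly connected, $A$ is a Nakayama algebra, a contradiction.

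So every arrow $\alpha$ has a unique nonzero continuation $\rho\alpha$, and $\rho$ is a permutation of the arrows. Let $d(\alpha)$ be the length of the longest nonzero path beginning with $\alpha$. This path lies in the socle, so $d(\rho^{-1}\alpha)\le d(\alpha)$. Hence $d$ is constant on $\rho$-orbits. The permutation $\alpha\mapsto\rho^{d(\alpha)}\alpha$ covers the Nakayama permutation $\nu$ of the vertices. In particular, $\nu$ preserves the number of outgoing arrows.

Let $H$ consist of the arrows and of one new element $h_x$ for each vertex $x$ with only one outgoing arrow. Put $\rho h_x=h_{\nu x}$ and $d(h_x)=1$, and let $\iota$ exchange the two elements of $H$ at each vertex. This is a fractional Brauer graph. Send $a_\alpha$ to $\alpha$, and send $a_{h_x}$ to a generator of the socle at $x$. The images of $p_h$ and $p_{\iota h}$ are nonzero and proportional. For suitable $\lambda$, we therefore obtain a surjection $\Lambda(\Gamma,d,\lambda)\to A$. It is injective on the socle, and hence is an isomorphism.
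\end{proof}

\subsection{Hochschild complexes}

Let $A$ be a linear category and let $M$ be a bimodule. The Hochschild complex $C_*(A,M)$ is spanned by the tensors $[a_1|\cdots|a_n|m]$ with $a_i\in A(x_{i-1},x_i)$ and $m\in M(x_n,x_0)$. Its differential is
\begin{multline*}
b[a_1|\cdots|a_n|m]=[a_2|\cdots|a_n|a_1m]\\+\sum_{i=1}^{n-1}(-1)^i[\cdots|a_{i+1}a_i|\cdots|m]+(-1)^n[a_1|\cdots|a_{n-1}|ma_n].
\end{multline*}
For an automorphism $\theta$, let $A_\theta(y,x)=A(y,\theta x)$, with $A$ acting on the left through $\theta$. For our finite-dimensional algebras, $\HH^n(\Lambda)\cong D\HH_n(\Lambda,D\Lambda)$.

\section{Lifting Hochschild complexes to the universal covering}\label{sec:lift}

From now on, $\Lambda=\Lambda(\Gamma,d,\lambda)$ is representation-infinite.

\subsection{The universal covering}

We build a set $\hH$ with permutations $\rho,\iota$ and a map $\pi:\hH\to H$ commuting with them. Start with a copy of $\ZZ$, on which $\rho$ adds one, and map it equivariantly onto a $\rho$-orbit of $H$. It splits into $d$ orbits under $\nu=\rho^d$. For every $\nu$-orbit $\{\nu^jh\}$ on which $\iota$ is not yet defined, add a new copy of $\ZZ$ with a base point $h'$. Put $\pi h'=\iota\pi h$, and let $\iota$ exchange $\nu^jh$ and $\nu^jh'$ for all $j$. This is compatible with $\pi$, since $\nu$ and $\iota$ commute on $H$. Repeat the procedure indefinitely.

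The quotient $\hH/\langle\nu\rangle$ is the set of half-edges of a planar tree $T$. A vertex of $T$ over $v$ has valency $d(v)$. Let $G$ be the group of permutations of $\hH$ over $H$ that commute with $\rho$ and $\iota$. The construction can be started from any $h\in\hH$ and depends only on $\pi h$. Hence $G$ acts simply transitively on every fiber of $\pi$.

Pull back $d$ and $\lambda$ to $\hH$, and define $\widehat Q$, $\hO$, $z$, $\sigma$ and $\hL$ as before. The group $G$ acts on these categories, freely on objects, and their orbit categories are $\OO$ and $\Lambda$. It commutes with $\sigma$ and permutes the $z_x$.

By induction over $T$, there is a height function $\hH\to\mathbb Q$ which is invariant under $\iota$ and increases by $1/d(h)$ from $h$ to $\rho h$. In particular, $\widehat Q$ has no oriented cycles. The group $G$ acts on heights by translations, and so acts freely on the product of $\mathbb R$ with a thickening of $T$. The quotient is the Seifert manifold mentioned in the introduction. Our proofs use only the action on $T$.

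\begin{lem}\label{lem:infinite}
The tree $T$ is infinite, and $\varphi$ has no finite orbit on its half-edges.
\end{lem}

\begin{proof}
The algebra $\Lambda/\soc\Lambda$ is a string algebra. A string is a sequence of paths $p_{h,l}$ with $0<l<d(h)$, taken alternately forwards and backwards. Its lift traces a walk in $T$ without backtracking. If $T$ were finite, strings would have bounded length, and $\Lambda$ would be representation-finite by \cite{BR87}.

A finite $\varphi$-orbit is a closed walk in a tree, so it traverses each of its edges in both directions. It is then stable under $\iota$ and $\rho$, and $T$ would be finite.
\end{proof}

Let $\theta\in G\times\langle\sigma\rangle$. It permutes $\hH$, with $\sigma$ acting as $\nu$. We distinguish four types, according to whether $\theta$ acts
\begin{enumerate}[\upshape(a)]
\item as $\nu^j$ on all of $\hH$;
\item as $\rho^a$ on some $\rho$-orbit, where $d\nmid a$;
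\item as $\iota\nu^j$ on some $\langle\iota,\nu\rangle$-orbit;
\item as $\varphi^n\nu^j$ on some $\langle\varphi,\nu\rangle$-orbit, where $n\ge1$.
\end{enumerate}

\begin{lem}\label{lem:types}
The element $\theta$ has at most one type. The orbit and the exponents in its description are unique.
\end{lem}

\begin{proof}
The groups $\langle\rho\rangle\cong\ZZ$, $\langle\iota,\nu\rangle\cong\ZZ/2\times\ZZ$ and $\langle\varphi,\nu\rangle\cong\ZZ^2$ act freely on $\hH$; for the last one, use Lemma~\ref{lem:infinite}. So the orbit determines the exponents.

An automorphism of a planar tree that fixes a half-edge is the identity. In cases (a), (b) and (c), the element $\theta$ therefore acts on $T$ as the identity, as a rotation with a unique fixed vertex, and as the inversion of a unique edge. In case (d), it has infinite order on $T$, so it translates along an axis. The $\varphi$-orbit in $T$ is a walk moved forwards by $\theta$, so it contains every edge of the axis in the direction of translation. A directed edge lies in only one $\varphi$-orbit, which proves uniqueness.
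\end{proof}

\subsection{Decomposition over conjugacy classes}

Color the vertices of $T$ alternately by $\pm1$, and let $\varepsilon_h$ be the color of the vertex of $h$. Let $\sgn:G\to\{\pm1\}$ record whether an element preserves the coloring. Write $Z_g$ for the centralizer of $g$ in $G$, and put
\[
K_*(\theta)=\HH_*(\hL,\hL_\theta).
\]

\begin{prop}\label{prop:decomp}
Suppose that each $K_*(g\sigma)$, $g\in G$, is concentrated in one degree $n_g$. Then
\[
D\HH^n(\Lambda)\cong\bigoplus_{[g]}H_{n-n_g}\bigl(Z_g,\;K_{n_g}(g\sigma)\otimes\sgn\bigr),
\]
where $[g]$ runs over the conjugacy classes of $G$.
\end{prop}

\begin{proof}
Define $\tr$ on $\hL$ using the signs $\varepsilon_h$ just chosen. They are constant along $\rho$, so $\tr(\sigma(a_h)u)=\tr(ua_h)$ for every path $u$. Indeed, both sides vanish unless $u=p_{\rho h,d(h)-1}$, and then both equal $\varepsilon_h/\lambda_h$. Thus \eqref{eq:trace} gives a bimodule isomorphism $D\hL\cong\hL_\sigma$. Since $\tr\circ\gamma=\sgn(\gamma)\tr$ for $\gamma\in G$, it is equivariant up to $\sgn$.

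We have $\Lambda(\pi x,\pi y)=\bigoplus_{g}\hL(gx,y)$, a finite sum. Lifting chains therefore gives
\[
C_*(\Lambda,D\Lambda)\cong\Bigl(\bigoplus_{g\in G}C_*(\hL,\hL_{g\sigma})\otimes\sgn\Bigr)_G\cong\bigoplus_{[g]}\bigl(C_*(\hL,\hL_{g\sigma})\otimes\sgn\bigr)_{Z_g},
\]
where the subscripts denote coinvariants. The group $Z_g$ acts freely on the initial objects $x_0$ of chains. So $C_*(\hL,\hL_{g\sigma})$ is a nonnegatively graded complex of free $\Bbbk Z_g$-modules. By assumption, it is quasi-isomorphic to a shift of one module, and the assertion follows.
\end{proof}

\section{Twisted Hochschild homology of the covering}\label{sec:twisted}

Throughout this section, $\theta\in G\times\langle\sigma\rangle$. We first compute $O_*(\theta)=\HH_*(\hO,\hO_\theta)$ and then pass from $\hO$ to $\hL$. All constructions are equivariant for the centralizer of $\theta$ in $G$.

\subsection{The quadratic monomial category}

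\begin{prop}\label{prop:order}
The space $O_*(\theta)$ is the direct sum of the following one-dimensional spaces.
\begin{enumerate}[\upshape(1)]
\item For each object $x$ fixed by $\theta$, the span of $[1_x]$, in degree $0$.
\item For each $\rho$-orbit on which $\theta$ acts as $\rho^a$ with $a\ge1$, a space in degree $0$. It is spanned by $[p_{h,a}]$ for any $h$ in the orbit.
\item For each $\varphi$-orbit on which $\theta$ acts as $\varphi^n$ with $n\ge1$, a space in degree $n-1$. It is spanned by $w_h=[a_h|a_{\varphi h}|\cdots|a_{\varphi^{n-1}h}]$ for any $h$ in the orbit.
\end{enumerate}
If $\theta(a_h)=c_ha_{\theta h}$, then the generators in \textup{(2)} and \textup{(3)} satisfy
\begin{equation}\label{eq:moves}
c_h[p_{\rho h,a}]=[p_{h,a}],\qquad c_hw_{\varphi h}=(-1)^{n-1}w_h .
\end{equation}
\end{prop}

\begin{proof}
Call the junction between two consecutive arrows \emph{bad} if their product is zero in $\hO$, and \emph{good} otherwise. Since $\hO$ is quadratic monomial, it has the Koszul bimodule resolution \cite{Bar97}. Hence $O_*(\theta)$ is the homology of the subcomplex with basis $[a_1|\cdots|a_l|m]$, where the $a_i$ are arrows with bad junctions and $m$ is a possibly trivial path with good junctions. The differential moves $a_1$ to the end of $m$, through $\theta$, or moves $a_l$ to the beginning of $m$.

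A basis element determines a path of some length $n$ in $\widehat Q$ from $x_0$ to $\theta x_0$. The elements with $n=0$ give (1). For $n\ge1$, extend the path by $\theta$ to a bi-infinite path $W$. The differential preserves $W$, so the complex is a direct sum over these paths. As $\widehat Q$ has no oriented cycles, the basis elements belonging to $W$ correspond to the intervals $I$ of $W$ of length $l\le n$ with two properties. All interior junctions of $I$ are bad, and all interior junctions of the following interval of length $n-l$ are good.

If all junctions of $W$ are good, then $l\in\{0,1\}$. If all are bad, then $l\in\{n-1,n\}$. In both cases, the summand is the cellular chain complex of a line, with nonzero coefficients. Its homology is one-dimensional and lies in the lower degree. This gives (2), (3) and \eqref{eq:moves}.

Suppose that $W$ has junctions of both kinds and that its summand is nonzero. Then, in each period, the bad junctions form a single run. The interval $I$ joins the first and last junctions of such a run, and may be extended by one arrow on either side or on both. These four choices form an exact subcomplex $\Bbbk\to\Bbbk^2\to\Bbbk$. The summand is a direct sum of such subcomplexes, so it is acyclic.
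\end{proof}

\subsection{Change of rings}

Put $N_*(\theta)=\HH_*(\hO,\hL_\theta)$. By \eqref{eq:normal}, composition with $z$ gives an exact sequence of bimodules $0\to\hO_{\theta\sigma^{-1}}\to\hO_\theta\to\hL_\theta\to0$. Hence there is a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to O_n(\theta\sigma^{-1})\xrightarrow{\ z\ }O_n(\theta)\to N_n(\theta)\xrightarrow{\ \partial\ }O_{n-1}(\theta\sigma^{-1})\to\cdots.
\end{equation}

\begin{prop}\label{prop:ss}
There is a spectral sequence converging to $K_*(\theta)$ whose first page is
\[
\bigoplus_{i\ge0}N_{*-2i}(\theta\sigma^{-i}).
\]
For every $\theta'$, the first differential $S:N_n(\theta'\sigma^{-1})\to N_{n+1}(\theta')$ has the property that the composite
\[
O_n(\theta'\sigma^{-1})\to N_n(\theta'\sigma^{-1})\xrightarrow{\ S\ }N_{n+1}(\theta')\xrightarrow{\ \partial\ }O_n(\theta'\sigma^{-1})
\]
is $\sigma-1$.
\end{prop}

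\begin{proof}
For an $\hO$-bimodule $M$, put $M_i(y,x)=M(\sigma^iy,x)$. Define $S:C_n(\hO,M_{i+1})\to C_{n+1}(\hO,M_i)$ by
\[
S[a_1|\cdots|a_n|m]=\sum_{j=0}^n(-1)^j[a_1|\cdots|a_j|z|\sigma a_{j+1}|\cdots|\sigma a_n|m].
\]
Since $\sigma(z)=z$, the terms of $S^2$ cancel in pairs. Since $za=\sigma(a)z$, all terms of $bS+Sb$ cancel except two:
\begin{equation}\label{eq:homotopy}
(bS+Sb)[a_1|\cdots|a_n|m]=[\sigma a_1|\cdots|\sigma a_n|zm]-[a_1|\cdots|a_n|mz].
\end{equation}

Let $M$ be a $\hL$-bimodule. Then \eqref{eq:homotopy} vanishes, so
\[
B_n(M)=\bigoplus_{i\ge0}C_{n-2i}(\hO,M_i)
\]
is a complex with differential $b+S$. Projection to $i=0$, followed by reduction modulo $z$, is a chain map $B_*(M)\to C_*(\hL,M)$. We claim that it is a quasi-isomorphism. Both sides are nonnegatively graded exact functors of $M$ that commute with direct sums. It is therefore enough to treat $M(y,x)=\hL(y,y_0)\otimes\hL(x_0,x)$.

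In this case, $C_*(\hO,M_i)$ is the bar complex computing $\Tor^{\hO}_*(\hL,\hL)(x_0,\sigma^{-i}y_0)$. The ideal $J=(z)$ is projective on each side. So $\Tor_0=\hL$, $\Tor_1=J/J^2$, and the higher groups vanish. The map $S$ sends $\Tor_0$ in column $i+1$ to $\Tor_1$ in column $i$ by multiplication with $z$, which is bijective. Only $\Tor_0$ in column zero remains, and the claim follows.

Take $M=\hL_\theta$ and filter $B_*(M)$ by $i$. Applying $\sigma^{-i}$ identifies $M_i$ with $\hL_{\theta\sigma^{-i}}$, and we obtain the spectral sequence. For $M=\hO_{\theta'}$, the same identification turns \eqref{eq:homotopy} into $bS+Sb=z(\sigma-1)$ on $C_*(\hO,\hO_{\theta'\sigma^{-1}})$. Applied to a cycle, this is the last assertion.
\end{proof}

\subsection{Concentration in one degree}

\begin{thm}\label{thm:cover}
The space $K_*(\theta)$ vanishes unless $\theta$ has type \textup{(b)} with $a>0$, or type \textup{(a)}, \textup{(c)} or \textup{(d)} with $j\ge0$. In these cases it is concentrated in one degree, as follows. Write $\theta_0=\theta\sigma^{-j}$ whenever $j$ is defined.
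\begin{enumerate}[\upshape(1)]
\item In types \textup{(a)}, \textup{(c)} and \textup{(d)} with $j=0$, one has $K_*(\theta)=O_*(\theta)$.
\item In type \textup{(a)} with $j\ge1$, it is the one-dimensional cokernel of $z:O_0(\theta_0)\to O_0(\theta_0\sigma)$, placed in degree $2j-2$.
\item In type \textup{(b)}, it is the one-dimensional space $O_0(\theta\sigma^{-i})$, placed in degree $2i$, where $i=\lfloor a/d\rfloor$.
\item In types \textup{(c)} and \textup{(d)} with $j\ge1$, it is the one-dimensional cokernel of $\sigma-1$ on $O_*(\theta_0)$. It is placed in degree $2j-1$ in type \textup{(c)}, and in degree $n+2j-2$ in type \textup{(d)}.
\end{enumerate}
\end{thm}

\begin{proof}
If $\theta$ has none of the four types, then $O_*(\theta\sigma^l)=0$ for all $l$, by Proposition~\ref{prop:order}. So $K_*(\theta)=0$. Otherwise, Lemma~\ref{lem:types} tells us which summands in Proposition~\ref{prop:order} occur.

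\smallskip\noindent
\emph{Type} (a). The spaces $O_*(\theta_0\sigma^l)$ lie in degree zero. They vanish for $l<0$. They have a basis indexed by the objects for $l=0$, and by the vertices of $T$ for $l\ge1$. By \eqref{eq:normal}, the map $z:O_0(\theta_0\sigma^l)\to O_0(\theta_0\sigma^{l+1})$ is bijective for $l\ge1$. By \eqref{eq:les}, the only possibly nonzero groups $N_*(\theta_0\sigma^l)$ are therefore
\[
N_0(\theta_0)=O_0(\theta_0),\qquad N_0(\theta_0\sigma)=\operatorname{coker}z,\qquad N_1(\theta_0\sigma)=\ker z,
\]
where now $z:O_0(\theta_0)\to O_0(\theta_0\sigma)$. This settles the cases $j\le0$.

The map $\sigma-1$ on $O_0(\theta_0)$ is injective, and its image lies in $\ker z$ by Proposition~\ref{prop:ss}. Its cokernel has a basis indexed by the edges of $T$. On this cokernel, $z$ sends an edge to a combination of its two endpoints with both coefficients nonzero. As $T$ is a tree, this map is injective and has one-dimensional cokernel. Hence $\ker z$ is the image of $\sigma-1$. For $j\ge1$, the first differential thus maps column $j$ isomorphically onto $\ker z$ in column $j-1$. Only $\operatorname{coker}z$ remains, in degree $2(j-1)$.

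\smallskip\noindent
\emph{Type} (b). The space $O_*(\theta\sigma^{-i})$ is one-dimensional, in degree zero, if $a-id>0$, and is zero otherwise. Multiplication by $z$ is bijective between consecutive nonzero spaces. So $N_*(\theta\sigma^{-i})$ is nonzero only if $0<a-id<d$, and it then equals $O_0(\theta\sigma^{-i})$.

\smallskip\noindent
\emph{Types} (c) \emph{and} (d). Here $O_*(\theta_0\sigma^l)=0$ for $l\ne0$. The space $O_*(\theta_0)$ is a free $\Bbbk[\sigma^{\pm1}]$-module of rank one. It lies in degree $n_0=0$ in type (c), and in degree $n_0=n-1$ in type (d). By \eqref{eq:les}, the only nonzero groups are $N_{n_0}(\theta_0)$ and $N_{n_0+1}(\theta_0\sigma)$, and both are isomorphic to $O_{n_0}(\theta_0)$. This settles $j\le0$. For $j\ge1$, they lie in columns $j$ and $j-1$, and the differential between them is $\sigma-1$. It is injective, and its cokernel has total degree $n_0+1+2(j-1)$.
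\end{proof}

\section{The Hochschild cohomology groups}\label{sec:main}

We now prove Theorem~\ref{thm:main}. By Theorem~\ref{thm:cover}, Proposition~\ref{prop:decomp} applies. Let $g\in G$ and $\theta=g\sigma$. In types (a), (c) and (d), write $j=i+1$. Then $i\ge-1$ is the exponent of $\nu$ in the action of $g$, and $\theta_0=g\sigma^{-i}$.

In types (b), (c) and (d), let $X\subseteq\hH$ be the distinguished orbit. It is a free orbit of the abelian group $P=\langle\rho\rangle$, $\langle\iota,\nu\rangle$ or $\langle\varphi,\nu\rangle$. Its stabilizer in $G$ is identified with the subgroup of $P$ that acts trivially on $\pi(X)$. This stabilizer is abelian and contains $g$. By the uniqueness in Lemma~\ref{lem:types}, it equals $Z_g$. The conjugacy class of $g$ is therefore specified by the orbit $\pi(X)\subseteq H$ and an element of $P$ acting trivially on it.

We repeatedly use that a nontrivial character of $\ZZ$ or $\ZZ^2$ has zero homology. The trivial character has Poincar\'e polynomial $1+t$ or $(1+t)^2$, respectively.

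\subsection{Central classes}

In type (a), the element $g=\nu^i$ is central, and it exists precisely when $r\mid i$. If $i=-1$, then $r=1$ and $K_0(\theta)\otimes\sgn$ is a free $\Bbbk G$-module of rank $|E(\Gamma)|$. It contributes $|E(\Gamma)|=e_\nu$ in degree zero.

Let $i=rk$ with $k\ge0$, and put $\bar\lambda_h=\prod_{l=0}^{r-1}\lambda_{\nu^lh}$. Then $\theta_0(a_h)=(\bar\lambda_h/\bar\lambda_{\rho h})^ka_h$. The line $K_{2i}(\theta)\otimes\sgn$ is spanned by each of the elements
\[
u_h=\varepsilon_h\,\bar\lambda_h^{-k}\lambda_h\,[p_h]\otimes1 ,
\]
and $\gamma u_h=u_{\gamma h}$ for $\gamma\in G$. The first relation in \eqref{eq:moves}, for $\theta_0\sigma$, and the relation $[z_x]=0$ give
\[
u_{\rho h}=u_h,\qquad u_{\iota h}=q_h^{-k}u_h .
\]
Note that $q_h=1$ on folded edges.

Subdivide the edges of $T$ lying over folded edges. Then $G$ acts on the resulting tree without inversions, with quotient $\Delta$. Every edge stabilizer is $\langle\nu^r\rangle$. A vertex stabilizer is generated by $\rho^{\val(v)}$, or by $\iota\nu^{r/2}$ at a new vertex. Thus the stabilizer of a vertex over $u\in V(\Delta)$ is infinite cyclic and contains $\langle\nu^r\rangle$ with index $m_u$. By the displayed relations, the character $\chi$ of $G$ on $K_{2i}(\theta)\otimes\sgn$ is trivial on all stabilizers. It is the monodromy of the local system $q^{\pm k}$ on $\Delta$.

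Consider the Mayer--Vietoris sequence for this action \cite[Section VII.9]{Bro82}:
\[
\cdots\to\bigoplus_{e\in E(\Delta)}H_n(G_e,\chi)\to\bigoplus_{u\in V(\Delta)}H_n(G_u,\chi)\to H_n(G,\chi)\to\cdots .
\]
For $n=0$, the first map is the twisted boundary map of $\Delta$. Its cokernel and kernel have dimensions $\delta_k$ and $\beta+\delta_k$. For $n=1$, it is the same map followed by multiplication by $m_u$ in the coordinate $u$. If $c=0$, its cokernel has dimension $\delta_k$. If $c>0$, connectedness of $\Delta$ shows that the image consists of all coordinates with $m_u\ne0$ in $\Bbbk$. So the cokernel has dimension $\kappa=\max(c,\delta_k)$ in both cases, and the kernel has dimension $\beta+\kappa$. The Poincar\'e polynomial of $H_*(G,\chi)$ is therefore
\[
\delta_k+(\beta+\delta_k+\kappa)t+(\beta+\kappa)t^2=(1+t)\bigl(\delta_k+(\beta+\kappa)t\bigr).
\]
Multiplying by $t^{2rk}$ and summing over $k$ gives $(1+t)P_0$.

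\subsection{Classes at vertices and folded edges}

Consider type (b) at a vertex over $v$, and put $d=d(v)$. Write $a=(i+1)d-a'$ with $i\ge0$ and $0<a'<d$. Then $g$ acts as $\rho^{id-a'}$, so it exists precisely when $a'\equiv id\bmod\val(v)$. After division by $\gcd(d,\val(v))$, the number of such $a'$ is the coefficient in $P_V$.

The group $Z_g$ is generated by $\rho^{\val(v)}$, which has sign $1$. The product of the $\xi_h$ over a $\rho$-orbit of $H$ is $1$. By \eqref{eq:moves}, $Z_g$ therefore acts trivially on $K_{2i}(\theta)$. Each class contributes $(1+t)t^{2i}$, and the total is $(1+t)P_V$.

In type (c), the element $g$ acts as $\iota\nu^i$. It exists precisely when the edge is folded and $i\equiv r/2\bmod r$. The group $Z_g$ is generated by $\iota\nu^{r/2}$, which has sign $-1$, and it permutes the basis $[1_x]$ of $O_0(\theta_0)$ freely.

If $i=-1$, then $r=2$ and this action is transitive. Each folded edge then contributes $1$ in degree zero. These are exactly the edges fixed by $\nu$ when $r>1$, so we have accounted for $e_\nu$. If $i\ge0$, then $Z_g$ acts on $K_{2i+1}(\theta)\otimes\sgn$ by $\sgn$. The class contributes $(1+t)t^{2i+1}$ in characteristic two, and zero otherwise. The total is $(1+t)P_E$.

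\subsection{Classes at faces}

In type (d), the conjugacy classes correspond to a face $F$ and an element $(n,i)\in L_F$ with $n\ge1$. We have $Z_g=L_F$. The element $(n',i')$ has sign $(-1)^{n'}$ and sends $w_h$ to $w_{\varphi^{n'}\nu^{i'}h}$. Since $\rho=\iota\varphi$, we also have $\prod_{h\in F}\xi_h=q_F$.

Suppose first that $i\ge0$. By \eqref{eq:moves} and the relation $\sigma w_h=w_h$, the generators of the line $K_{n+2i}(\theta)$ satisfy
\[
w_{\varphi h}=(-1)^{n-1}A_h\,w_h,\quad A_h=\prod_{l=1}^{i}\xi_{\nu^{-l}h},\qquad\quad w_{\nu h}=B_h\,w_h,\quad B_h=\prod_{l=0}^{n-1}\xi_{\varphi^lh}^{-1}.
\]
Regard the $\xi_h$, $h\in F$, as indeterminates. Since $\varphi^nh=\nu^{-i}h$ on $F$, we have $A_hB_{\varphi h}=B_hA_{\nu h}$. Hence $(n',i')\in L_F$ acts by $(-1)^{(n-1)n'}$ times a Laurent monomial that does not depend on the starting point $h$. Changing $h$ permutes the indeterminates transitively, so they all occur with the same exponent. The total degree of the monomial is $in'-ni'$, so it equals $q_F^{(in'-ni')/|F|}$.

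After tensoring with $\sgn$, the character of $L_F$ is exactly $\langle(n,i),-\rangle$ from \eqref{eq:pairing}. The class contributes $(1+t)^2t^{n+2i}$ if $(n,i)\in R_F$, and zero otherwise.

Suppose next that $i=-1$. Then $\varphi^n=\nu$ on $F$, so $F$ is a single $\varphi$-orbit. The group $L_F$ permutes the one-dimensional summands of $K_{n-1}(\theta)=O_{n-1}(\theta)$ transitively. The stabilizer of a summand is generated by $(|F|,0)$. By \eqref{eq:moves}, we have $w_{\varphi h}=(-1)^{n-1}\xi_h^{-1}w_h$. After tensoring with $\sgn$, the generator thus acts by $(-1)^{n|F|}q_F^{-1}$. By Shapiro's lemma, the class contributes $(1+t)t^{n-1}$ if this scalar is $1$, and zero otherwise.

The face $F$ therefore contributes $(1+t)P_F$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Applications}\label{sec:appl}

\subsection{Admissible fractional Brauer graph algebras}\label{sec:bga}

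For an admissible graph, $\Delta$ is the reduced Brauer graph of \cite{Xin26a}. A face $F$ has a perimeter $\ell=|F|/r$ and a weight $w\in\ZZ/r\ZZ$, defined by $\varphi^\ell=\nu^w$ on $F$. The faces in \cite{Xin26a} are defined using $\rho\iota$. This permutation is conjugate to $\varphi$ by $\iota$, and so gives the same pairs $(\ell,w)$.

\begin{cor}\label{cor:afbga}
Let $\Lambda$ be a representation-infinite admissible fractional Brauer graph algebra. In Theorem~\ref{thm:main}, one has $P_E=0$, and $\delta_k=1$ if and only if $rk$ is even, $\Gamma$ is bipartite, or $\chr\Bbbk=2$. For a face with perimeter $\ell$ and weight $w$, the two sums in $P_F$ run over the following sets, where $n=j\ell$ with $j\ge1$.
\begin{enumerate}[\upshape(1)]
\item The pairs $(n,i)$ with $i\ge0$ and $i+jw\equiv0\bmod r$, such that $nr$ and $n(\ell+w)+i\ell$ are even.
\item The integers $n$ with $jw\equiv1\bmod r$, such that $r\ell(n+1)$ is even.
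\end{enumerate}
In characteristic two, the parity conditions are omitted. In particular, two such algebras satisfying conditions \textup{(1)--(4)} of \cite[Proposition 1.3]{Xin26a} have isomorphic Hochschild cohomology groups in every degree.
\end{cor}

\begin{proof}
Here $f=0$, $q_h=(-1)^r$ and $q_F=(-1)^{r\ell}$. So \eqref{eq:pairing} becomes $(-1)^{nn'+in'+ni'}$. Evaluate it on the generators $(0,r)$ and $(\ell,-w)$ of $L_F$. The cited conditions say that $r$, the numbers of vertices, edges and faces, the multiplicities, the pairs $(\ell,w)$ and bipartiteness agree. These data determine every term of the formula.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bga}]
We have $r=1$ and $e_\nu=|E|$. All $\delta_k$ equal $1$. The parity conditions hold or are omitted, because a bipartite graph has even perimeters. Hence
\[
P_0+P_V=\frac{1+(\beta+\max(c,1))t+\sum_v(m_v-1)}{1-t^2},\qquad
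P_F=\frac{t^\ell}{(1-t)(1-t^\ell)}+\frac{t^{\ell-1}}{1-t^\ell}.
\]
Multiplication by $1+t$ gives the stated formula.
\end{proof}

\begin{eg}
Let $\chr\Bbbk=2$, and let $m\ge2$ be a power of two. The group algebra of the dihedral group of order $4m$ is the Brauer graph algebra of one loop with multiplicity $m$. It has two faces of perimeter one, and Corollary~\ref{cor:bga} gives
\[
1+\frac{m+t}{1-t}+\frac{2(1+t)}{(1-t)^2}=\frac{m-1}{1-t}+\frac4{(1-t)^2}.
\]
This agrees with the centralizer decomposition for group algebras \cite{SW99}. There are $m-1$ conjugacy classes with cyclic centralizer, and four whose centralizer is dihedral or a Klein four group.
\end{eg}

\begin{eg}
Let $B$ be a non-bipartite Brauer graph algebra with $\chr\Bbbk\ne2$, and let $f_\ell$ be the number of faces of perimeter $\ell$. Corollary~\ref{cor:afbga} gives
\[
\dim\HH^2(B)=|E|-|V|+\max(c,1)+\sum_v(m_v-1)+2f_1+2f_2+f_3 .
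\]
This complements the bipartite case treated in \cite{LWX26}. For $B=\Bbbk[x,y]/(x^2,y^2)$ the value is $5$, as the K\"unneth formula predicts.
\end{eg}

\begin{eg}
The last example of \cite{Xin26a} compares two algebras with $r=2$. Their common reduced graph has two vertices of multiplicity one joined by two edges. Both faces have $(\ell,w)=(2,1)$ for the first algebra, and $(2,0)$ for the second. The dimensions of $\HH^1$ are $4$ and $2$. So Hochschild cohomology depends on the weights as well as on the perimeters.
\end{eg}

\subsection{Happel's question}\label{sec:happel}

\begin{proof}[Proof of Corollary~\ref{cor:happel}]
Each of $P_0$, $P_V$, $P_E$ and $P_F$ has nonnegative coefficients. So $\HH^*(\Lambda)$ is finite-dimensional if and only if all of them are polynomials. For $P_V$ this is equivalent to (2), and for $P_E$ it is equivalent to (3).

Assume (2) and (3), so that $c=0$. Then $P_0$ is a polynomial if and only if $\delta_k=0$ and $\beta=0$ for almost all $k$. This is condition (1), and it gives $P_0=1+t$.

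Under (1), the ribbon graph $\Delta$ has two faces, each going once around the cycle. So $q_F$ is the monodromy of $q$ around this cycle or its inverse, and is not a root of unity. For $n\ge1$, the pairing of $(n,i)\in L_F$ with $(0,r)$ is a nonzero power of $q_F$, and hence is not $1$. The second sum in $P_F$ is empty as well. Thus $P_F=0$, and the series is $e_\nu+(1+t)^2$.
\end{proof}

Without folded edges, the tree $T$ of such an algebra is a line with finite trees attached. This is the shape of the examples in \cite{BGMS05,PS12}. Folded edges give counterexamples of a different kind.

\begin{eg}
Let $\chr\Bbbk\ne2$. Take $H=\ZZ/6\ZZ$, $\rho(h)=h+1$, $\iota=(0\ 3)(1\ 2)(4\ 5)$ and $d=3$. Then $r=2$, the edge $\{0,3\}$ is folded, and $\Delta$ is a loop with one edge attached. Choose $\lambda$ so that $\lambda_2\lambda_5/(\lambda_1\lambda_4)$ is not a root of unity. The algebra $\Lambda$ has dimension $18$ and three simple modules. Its tree $T$ is the trivalent tree, so the number of strings grows exponentially with their length. Nevertheless,
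\[
\sum_{n\ge0}\dim\HH^n(\Lambda)\,t^n=2+2t+t^2 .
\]
\end{eg}

\end{document}
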